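\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pl}{\PP^2}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The Matsuoka--Sakai inequality in positive characteristic]%
{The Matsuoka--Sakai inequality\\in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification (2020): 14H50;
(Secondary) 14G17, 14H20, 14E07, 14J26.}

\begin{document}

\begin{abstract}
We prove that a rational cuspidal plane curve of degree $d\geqslant 22$ has a point of multiplicity greater than $d/3$ in every characteristic $p>d^2-3d+3$. This bound on $p$ is sharp. For every large prime $p$ we construct a rational cuspidal curve of degree $\sqrt p+O(p^{1/4})$ whose multiplicities are $O(p^{1/4})$, and whose degree cannot be lowered by a Cremona transformation.
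\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $B$ be a \emph{rational cuspidal} plane curve, i.e.\ an irreducible rational curve in $\Pl$ with a single branch at each of its points. Let $d$ be its degree and $m$ the largest multiplicity of a point of $B$. One of the first questions about such a curve is how small $m$ can be with respect to $d$.

Over the complex numbers the question has a long history, tied to that of Cremona transformations. If $d\geqslant 3m$, no Cremona transformation lowers the degree of $B$, whereas the Coolidge--Nagata conjecture predicts that $B$ can be mapped to a line. In 1989 Matsuoka and Sakai \cite{MS} proved that indeed
\begin{equation}\label{eq:MS}
d<3m.
\end{equation}
Orevkov \cite{Or} later found the best asymptotic constant, and the Coolidge--Nagata conjecture itself was proved by Koras and Palka \cite{KP}. All these works rest on the logarithmic Bogomolov--Miyaoka--Yau inequality.

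In characteristic $p>0$ the latter inequality fails, and so does \eqref{eq:MS}. One sees this already on the exotic affine lines of Segre and Nagata (cf.\ \cite{Na}): if $q$ is a power of $p$, the curve $y^{pq}+x^{p(q+1)}=x$ is rational and its only singularity is a cusp of multiplicity $p$. Recently Koll\'ar \cite{Ko} exhibited rational curves of large degree over $\F_2$ whose only singularity is a double point. In these examples $p$ is smaller than $d$. On the other hand, a specialization argument shows that for fixed $d$ the inequality \eqref{eq:MS} holds for all but finitely many $p$, without saying which. Langer \cite{La} proved the logarithmic Bogomolov--Miyaoka--Yau inequality for pairs which lift modulo $p^2$, but the resolution of $B$ need not lift. So the problem is to find how large $p$ has to be, in terms of $d$, for \eqref{eq:MS} to hold. We know of no earlier explicit bound. The following two theorems give the answer (for a more precise form of the first, see Theorem \ref{thm:main}).

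\begin{theorem}\label{thmA}
Let $B$ be a rational cuspidal plane curve of degree $d$ and maximal multiplicity $m$, over an algebraically closed field of characteristic
\begin{equation}\label{eq:p}
p>d^2-3d+3.
\end{equation}
If $d\geqslant 22$, then $d<3m$. In any degree, $d\leqslant 3m+2$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $p$ be a prime and let $q\geqslant 18^4$ be a power of $p$. There is a rational cuspidal plane curve defined over $\F_p$ with
\[
\sqrt q\leqslant d\leqslant \sqrt q+5q^{1/4},\qquad m\leqslant 6q^{1/4}.
\]
No Cremona transformation lowers its degree. In particular it is not Cremona equivalent to a line.
\end{theorem}

Taking $q=p$, we see that, apart from curves of degree at most $21$, the first counterexample to \eqref{eq:MS} in characteristic $p$ has degree $\sqrt p+O(p^{1/4})$. In that degree every linear bound for $d$ in terms of $m$ fails, and so does the Coolidge--Nagata conjecture. Moreover \eqref{eq:p} cannot be weakened to $p\geqslant d^2-3d+3$ (see Example \ref{ex:hurwitz}). We do not settle \eqref{eq:MS} for the eleven pairs $(d,m)$ listed in Theorem \ref{thm:main}, and we do not prove the Coolidge--Nagata conjecture in the range \eqref{eq:p}.

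The proof of Theorem \ref{thmA} makes no use of lifting. If $d\geqslant 3m$ and $d\geqslant 22$, the logarithmic cotangent bundle of the resolution $(S,D)$ of $B$ violates Bogomolov's inequality. By a theorem of Shepherd-Barron \cite{SB} it is unstable, and a destabilizing subsheaf defines a foliation. In characteristic zero such a subsheaf is excluded by Bogomolov's lemma \cite{Bo}, which is not available to us. Instead we use the Camacho--Sad formula \cite{CS}. In our setting it says that $p$ divides the determinants of certain parts of $D$, and \eqref{eq:p} is what prevents this. The resulting inequalities, together with the fact that the adjoint divisor $mK_S+D$ is effective, leave two possibilities: either $B$ is tangent to a vector field on the plane, or it belongs to a Halphen pencil. Both can be ruled out directly.

In \S\ref{sec:prel} we set up notation and recall the resolution of a cusp. The numerical estimates we need are in \S\ref{sec:num}. In \S\ref{sec:fields} we treat curves tangent to a vector field, and in \S\ref{sec:destab} we study the destabilizing subsheaf. Theorem \ref{thmA} is proved in \S\ref{sec:main}, and Theorem \ref{thmB} in \S\ref{sec:appl}.

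\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}
We work over an algebraically closed field $k$ of characteristic $p>0$. Unless otherwise stated, $B$ is a singular rational cuspidal plane curve of degree $d$ and maximal multiplicity $m\geqslant2$.

Let $\pi\colon S\to\Pl$ be the shortest sequence of blow-ups for which the reduced total transform $D$ of $B$ has simple normal crossings. We write $K=K_S$, $H$ for the pull-back of a line, and $C$ for the strict transform of $B$. Linear equivalence is denoted by $\equiv$. For each centre $P_i$ of $\pi$ we denote by
\begin{itemize}
\item $E_i$ and $Q_i$ the total and the strict transform on $S$ of its exceptional curve;
\item $m_i\geqslant1$ the multiplicity at $P_i$ of the strict transform of $B$;
\item $\epsilon_i\in\{0,1,2\}$ the number of exceptional curves through $P_i$.
\end{itemize}
The point $P_i$ is \emph{proper}, \emph{free} or \emph{satellite} according as $\epsilon_i=0$, $1$ or $2$. Since $B$ is rational,
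\begin{equation}\label{eq:genus}
\sum_i m_i(m_i-1)=(d-1)(d-2).
\end{equation}
One has $\sum Q_i=\sum(1-\epsilon_i)E_i$. Setting $A=K+D$, we get
\begin{align}
A&\equiv(d-3)H-\sum_i(m_i+\epsilon_i-2)E_i,\label{eq:A}\\
mK+D&\equiv(d-3m)H+\sum_i\theta_iE_i,\qquad \theta_i=m-m_i+1-\epsilon_i.\label{eq:adj}
\end{align}

The divisor $D$ is a tree of smooth rational curves. Hence, for every non-zero connected divisor $T\leqslant D$,
\begin{equation}\label{eq:AT}
A\cdot T=T\cdot(D-T)-2.
\end{equation}
A component $G$ of $D$ is a \emph{tip} if $G\cdot(D-G)=1$, and it is \emph{branching} if $G\cdot(D-G)\geqslant3$. The connected components of $D-G$ are called the \emph{arms} of $D$ at $G$. The \emph{determinant} of a reduced divisor is the one of the opposite of its intersection matrix.

The \emph{positive cone} consists of the real divisor classes $X$ with $X^2>0$ and $X\cdot H>0$. By the Index Theorem it is convex, and any two of its elements have positive intersection number.

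\subsection{The resolution of a cusp}\label{ssec:cusp}
Fix a cusp of $B$ and let $P_1,\ldots,P_s$ be the centres lying over it, in their natural order. The following facts are standard and independent of the characteristic (cf.\ \cite{Ca} and \cite[\S 2.2]{KP}).

\begin{enumerate}[(a)]
\item The point $P_{i+1}$ lies on the exceptional curve of $P_i$, and $m_{i+1}\leqslant m_i$. A satellite point has multiplicity at most $m_1/2$. In particular all the $\theta_i$ in \eqref{eq:adj} are non-negative.

\item The points $P_2,\ldots,P_s$ split into \emph{blocks}, each formed by a free point $P_f$ and the satellite points immediately following it. The multiplicities in the block are given by the Euclidean algorithm for $(m_{f-1},m_f)$. The last of them is $g=\gcd(m_{f-1},m_f)$, their sum is $m_{f-1}+m_f-g$, and the sum of their squares is $m_{f-1}m_f$. A block is \emph{long} if it contains a satellite point. The last block is long and has $g=1$.

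\item The curves of a block form a chain, attached at one end to $Q_{f-1}$ and having $Q_f$ at the other end. The next block, or $C$ if there is none, is attached to the curve of the block which is created last. Thus the tips of $D$ over the cusp are $Q_1$ and the first curves of the long blocks. The branching components are the last curves of the long blocks, and each of them meets exactly three other components of $D$.

\item If $u$ is the last index with $m_u\geqslant2$, then $s=u+m_u$, and $P_s$ is the intersection point of the curves corresponding to $P_u$ and $P_{s-1}$. The curve $Q_s=E_s$ is the only one over the cusp which meets $C$.

\item Write $E_i=\sum_j n_{ij}Q_j$. Then $n_{ij}=0$ for $j<i$ and $n_{ii}=1$. For $j>i$, the number $n_{ij}$ is the sum of the $n_{il}$ over the exceptional curves through $P_j$. So $n_{ij}$ is non-decreasing in $j$, and $n_{is}=C\cdot E_i=m_i$.
\end{enumerate}

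We set $2\delta=\sum_{i=1}^s m_i(m_i-1)$. By \eqref{eq:genus}, the assumption \eqref{eq:p} implies $2\delta+1<p$ for every cusp of $B$.

\subsection{Unstable vector bundles}
Bogomolov's instability theorem holds on rational surfaces in all characteristics. This is a special case of \cite[Theorem 7]{SB}.

\begin{theorem}[Shepherd-Barron]\label{thm:SB}
Let $\mathcal E$ be a vector bundle of rank two on a smooth projective rational surface over $k$, with $c_1(\mathcal E)^2>4c_2(\mathcal E)$. Then there is an exact sequence
\[
0\to\cO(L)\to\mathcal E\to\cI_Z(M)\to0,
\]
where $Z$ is a finite scheme, $(L-M)^2>0$, and $L-M$ has positive intersection with every ample divisor.
\end{theorem}

We will apply it to $\Omega^1_S(\log D)$. If $\pi$ consists of $n$ blow-ups, then $D$ has $n+1$ components and $n$ nodes, and the residue sequence gives
\begin{equation}\label{eq:chern}
c_1(\Omega^1_S(\log D))=A,\qquad c_2(\Omega^1_S(\log D))=(n+3)-(n+2)=1.
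\end{equation}

\section{Numerical properties of cusps}\label{sec:num}

The first estimate is essentially the one used by Orevkov in \cite{Or}. We include the proof, which is purely combinatorial.

\begin{proposition}\label{prop:A2}
Set $t=d-3m$. Then
\[
A^2\geqslant m-4+3t+\frac{(t-1)(t-2)}m.
\]
In particular, if $d\geqslant3m$, then $A^2\geqslant5$ unless
\begin{equation}\label{eq:exceptions}
d=3m,\ m\leqslant7;\quad\text{or}\quad d=3m+1,\ m\leqslant5;\quad\text{or}\quad (d,m)=(8,2).
\end{equation}
\end{proposition}

\begin{proof}
For a cusp as in \S\ref{ssec:cusp}, put
\[
\nu=\sum_{i=1}^s\bigl(m_i(m_i-1)-(m_i+\epsilon_i-2)^2\bigr).
\]
The proper point contributes $3m_1-4$, a free point $m_i-1$, and a satellite point $-m_i$. By (b), the multiplicities of the satellite points add up to $m_1-1$. Letting $f$ run over the free points and using (b) again, we find
\[
\nu=2m_1-3+\sum_f(m_f-1),\qquad 2\delta=(m_1-1)^2+\sum_f m_f(m_{f-1}-1).
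\]
Therefore
\[
m_1\nu-2\delta=m_1^2-m_1-1+\sum_f\bigl((m_f-1)(m_1-m_{f-1})-(m_{f-1}-m_f)\bigr).
\]
The differences $m_{f-1}-m_f$ add up to at most $m_1-1$, so $\nu\geqslant2\delta/m_1+m_1-2$.

Now we sum over all cusps. By \eqref{eq:genus} and \eqref{eq:A},
\[
A^2=7-3d+\sum\nu\geqslant7-3d+\frac{(d-1)(d-2)}m+m-2,
\]
which is the stated inequality. Its right hand side exceeds $4$ for $t\geqslant0$, except in the cases \eqref{eq:exceptions}.
\end{proof}

The next lemma is where the precise form of \eqref{eq:p} comes from.

\begin{lemma}\label{lem:det}
For a cusp as in \S\ref{ssec:cusp} one has:
\begin{enumerate}[(i)]
\item $\sum_{i=1}^s m_i^2\leqslant4\delta+2$;
\item if $2\delta+1<p$, then, for each $j$, every connected component of $\sum_{l\ne j}Q_l$ has determinant prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be as in (d). Then $\sum m_i=\sum_{i<u}m_i+2m_u\leqslant2\delta+2$, because $2m_u\leqslant m_u(m_u-1)+2$. This proves (i).

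The divisor $Q_1+\cdots+Q_s$ has determinant $1$, and the class $-\sum_i n_{ij}E_i$ has intersection $1$ with $Q_j$ and $0$ with the other $Q_l$. By Cramer's rule, the determinant of $\sum_{l\ne j}Q_l$ is
\[
e_j=\sum_i n_{ij}^2.
\]
It is the product of the determinants of the connected components, so it suffices to show that $p\nmid e_j$.

Assume $j<s$. By (d) and (e), one has $n_{ij}\leqslant n_{i,s-1}=m_i-n_{iu}$ for $i<s$. This is at most $m_i-1$ for $i\leqslant u$, and it equals $1$ for the $m_u-1$ indices with $u<i<s$. Hence
\[
0<e_j\leqslant\sum_{i\leqslant u}(m_i-1)^2+m_u-1\leqslant2\delta<p.
\]

Assume $j=s$. By (b) and (e), $e_s=\sum m_i^2=m_1^2+\sum_f m_{f-1}m_f$. As $f$ runs over the free points, the numbers $m_{f-1}$ start with $m_1$ and each of them divides the preceding one. The last of them, say $a$, is at least $2$, since the last block is long. So $e_s=ab$ for an integer $b$, with $a\leqslant m_1\leqslant2\delta$ and, by (i), $b\leqslant2\delta+1$. Both factors are smaller than $p$.
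\end{proof}

\section{Curves tangent to a vector field}\label{sec:fields}

In this section $B$ need not be rational or cuspidal.

\begin{proposition}\label{prop:field}
Let $B$ be an irreducible plane curve of degree $d\geqslant5$ and maximal multiplicity $m$, and assume \eqref{eq:p}. If $B$ is tangent to a non-zero global vector field on $\Pl$, then $d\leqslant2m$.
\end{proposition}

\begin{proof}
Let $f(x,y,z)=0$ be the equation of $B$. The vector field is induced by a non-scalar $3\times3$ matrix, acting on forms as a derivation, and $f$ is an eigenvector for this action. Then $f$ is killed by the nilpotent part of the matrix.

If this part is non-zero, in suitable coordinates it is $z\partial_x$ or $y\partial_x+z\partial_y$. Note that $p>2d$. In the first case $f$ does not involve $x$, which is absurd. In the second case set $z=1$ and use the coordinates $w=2x-y^2$ and $y$. The derivation becomes $\partial_y$, and $f$ has degree at most $2d$ in $y$. So $f$ is a polynomial in $w$, and $B$ is a conic, again absurd.

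Thus we may assume that the matrix is diagonal. Take three monomials of $f$ and let $\Delta$ be the normalized area of the triangle spanned by their exponents. In other words, $\Delta$ is the absolute value of the determinant of two differences of exponents in the lattice
\begin{equation}\label{eq:lattice}
\Lambda=\{(i,j,l)\in\Z^3: i+j+l=0\}.
\end{equation}
The matrix defines a non-zero linear form on $\Lambda\otimes k$ which vanishes on these differences. Hence $p\mid\Delta$.

We claim that $\Delta=0$. Suppose not. Fix one of the three variables and let $a\leqslant b\leqslant c$ be its exponents in the three monomials. Then $\Delta=(c-a)\lambda$, where $\lambda\leqslant d-b$ is the lattice length of the section of the triangle at level $b$. If $a=b$, then $\lambda$ is an integer and $\Delta$ is a product of two positive integers smaller than $p$, which is impossible. So $b\geqslant a+1$. If $c-a\leqslant d-2$, then $\Delta\leqslant(d-2)(d-1)<p$, which is impossible too. So $c\geqslant a+d-1$.

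The nine exponents add up to $3d$, hence $(a,b,c)=(0,1,d-1)$ for each variable. Up to a permutation of the variables, the three monomials are then $x^{d-1}y$, $y^{d-1}z$, $z^{d-1}x$. This gives $\Delta=d^2-3d+3<p$, a contradiction which proves the claim.

So the exponents of $f$ lie on a line. Being irreducible, $f$ is a binomial, which we may write as $z^d+x^ay^{d-a}$. Then $B$ has points of multiplicities $a$ and $d-a$.
\end{proof}

\section{Properties of the destabilizing subsheaf}\label{sec:destab}

Throughout this section we assume \eqref{eq:p}, $d\geqslant3m$ and $A^2\geqslant5$. By \eqref{eq:chern} and Theorem \ref{thm:SB}, there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\cO_S(L)\to\Omega^1_S(\log D)\to\cI_Z(M)\to0
\end{equation}
with $L-M$ in the positive cone. If $\ell$ is the length of $Z$, then $L+M\equiv A$ and $L\cdot M+\ell=1$, so that
\begin{equation}\label{eq:AM}
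A\cdot M=M^2+1-\ell.
\end{equation}
Since $A$ lies in the positive cone and $2L\equiv A+(L-M)$, so does $L$. We write
\[
M\equiv rH-\sum_i\mu_iE_i.
\]
Our aim is to bound $r$, the $\mu_i$ and $D\cdot M$ from below.

\begin{lemma}\label{lem:r}
One has $r\geqslant1$.
\end{lemma}

\begin{proof}
Dualizing \eqref{eq:seq} we get an inclusion $\cO_S(-M)\subset T_S(-\log D)$. Off the singular points of $B$ this is a non-zero section of $T_{\Pl}(r)$ tangent to $B$, and it extends to the whole plane. If $r\leqslant0$, multiplying it by a form of degree $-r$ we obtain a vector field tangent to $B$. This contradicts Proposition \ref{prop:field}.
\end{proof}

\subsection{Invariant components}
For a component $G$ of $D$, consider the residue sequence
\[
0\to\Omega^1_G\bigl(\log(D-G)|_G\bigr)\to\Omega^1_S(\log D)|_G\to\cO_G\to0,
\]
whose first term has degree $A\cdot G$. As $Z$ is finite, the map from $\cO_G(L)$ to the middle term is non-zero. We call $G$ \emph{invariant} if its composition with the residue is non-zero. Thus
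\begin{equation}\label{eq:signs}
L\cdot G\leqslant0\ \text{ if $G$ is invariant},\qquad M\cdot G\geqslant0\ \text{ otherwise}.
\end{equation}
We call $G$ \emph{flat} if it is invariant and $L\cdot G=0$.

The following lemma is an algebraic form of the Camacho--Sad formula \cite{CS}.

\begin{lemma}\label{lem:CS}
Let $T$ be an arm of $D$ at a non-invariant component $G$. If all components of $T$ are flat, then $p$ divides the determinant of $T$.
\end{lemma}

\begin{proof}
The first map in \eqref{eq:seq} is a section $\omega$ of $\Omega^1_S(\log D)(-L)$. Its residue along $G$ vanishes, so near $T$ it is a section of $\Omega^1_S(\log T)(-L)$. Since $T$ is a tree of smooth rational curves $T_i$ with $L\cdot T_i=0$, we may fix a trivialization of $\cO_T(L)$. The residue of $\omega$ along $T_i$ is then a constant $\rho_i\in k^*$.

Cover $T$ with affine open subsets $U_\alpha$ of $S$ on which the trivialization lifts to one of $\cO_S(L)$, and on which $T_i$ has an equation $f_{i\alpha}$. On $U_\alpha$ the section $\omega$ is represented by a form
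\[
\omega_\alpha=\sum_i\rho_i\dlog f_{i\alpha}+\eta_\alpha,
\]
with $\eta_\alpha$ regular. On $U_\alpha\cap U_\beta$ one has $\omega_\alpha-\omega_\beta=h_{\alpha\beta}\,\omega_\beta$, where $h_{\alpha\beta}$ is a multiple of $\prod_i f_{i\beta}$. The right hand side is a regular form, and its pull-back to any $T_j$ is zero, because each of its terms contains either $f_{j\beta}$ or $df_{j\beta}$. Therefore
\[
\sum_i\rho_i\dlog(f_{i\alpha}/f_{i\beta})=\eta_\beta-\eta_\alpha\qquad\text{on }T_j.
\]
The class of the left hand side in $H^1(T_j,\Omega^1_{T_j})\simeq k$ is $\sum_i\rho_i\,T_i\cdot T_j$, which consequently vanishes for all $j$. So the intersection matrix of $T$ is singular modulo $p$.
\end{proof}

\begin{corollary}\label{cor:arm}
An arm $T$ as in Lemma \ref{lem:CS} contains $C$ and at least one component meeting $C$.
\end{corollary}

\begin{proof}
Suppose that $T$ does not contain $C$. If $G=C$, then $T$ is the whole reduced exceptional divisor over a cusp, whose determinant is $1$. If $G\ne C$, the determinant of $T$ is prime to $p$ by Lemma \ref{lem:det}(ii). Both cases contradict Lemma \ref{lem:CS}.

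Suppose that $T=C$. Then $B$ has only one cusp. Since $L\cdot C=0$ and $L^2>0$, one has $C^2<0$. By Lemma \ref{lem:det}(i),
\[
0<-C^2=\sum_i m_i^2-d^2\leqslant d^2-6d+6<p,
\]
which contradicts Lemma \ref{lem:CS} again.
\end{proof}

\subsection{Intersection with the boundary}

\begin{proposition}\label{prop:DM}
One has $D\cdot M\geqslant-1$. If equality holds, there is a cusp whose last centre $P_s$ has $\mu_s=1$.
\end{proposition}

\begin{proof}
Not all components of $D$ are invariant. Indeed, $dH$ is linearly equivalent to an effective divisor supported on $D$, and $L\cdot H>0$.

By \eqref{eq:signs}, the non-invariant components contribute non-negatively to $D\cdot M$. Let $T$ be a connected component of the union of the invariant ones. By \eqref{eq:AT},
\[
M\cdot T=T\cdot(D-T)-2-L\cdot T,
\]
where $T\cdot(D-T)\geqslant1$ and $L\cdot T\leqslant0$. So $M\cdot T\geqslant0$, unless $T$ is an arm as in Lemma \ref{lem:CS}, in which case $M\cdot T=-1$. By Corollary \ref{cor:arm} there is at most one such $T$, and it contains the last curve $Q_s=E_s$ over some cusp. This curve is then flat, so $\mu_s=M\cdot Q_s=A\cdot Q_s=1$.
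\end{proof}

\begin{proposition}\label{prop:mu}
One has $\mu_i\geqslant0$ for all $i$.
\end{proposition}

\begin{proof}
We work over one cusp, with the notation of \S\ref{ssec:cusp}, so that
\begin{equation}\label{eq:mu}
\mu_i=\sum_j n_{ij}\,M\cdot Q_j.
\end{equation}
By \eqref{eq:AT} and \eqref{eq:signs}, one has $M\cdot Q_j\geqslant0$ unless $Q_j$ is a flat tip, in which case $M\cdot Q_j=-1$.

Starting from a flat tip $Q_j$, move along $D$ up to the first component $Q_{j'}$ which is either branching or not flat. The components preceding $Q_{j'}$ are flat and form an arm at $Q_{j'}$ not containing $C$. By Corollary \ref{cor:arm}, $Q_{j'}$ is invariant. If it is branching, then $A\cdot Q_{j'}=1$ and $L\cdot Q_{j'}\leqslant0$. Otherwise $A\cdot Q_{j'}=0$ and $L\cdot Q_{j'}<0$. In both cases $M\cdot Q_{j'}\geqslant1$. By (c) one has $j'>j$, hence $n_{ij'}\geqslant n_{ij}$ by (e).

By (c), two tips can lead to the same $Q_{j'}$ only if they are $Q_1$ and the first curve $Q_f$ of the first long block, and $Q_{j'}$ is the last curve of that block. The point $P_{f+1}$ lies on the curves corresponding to $P_f$ and $P_{f-1}$. So in this case (e) gives
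\[
n_{ij'}\geqslant n_{i,f+1}\geqslant n_{if}+n_{i,f-1}\geqslant n_{if}+n_{i1}.
\]
Thus all negative terms in \eqref{eq:mu} are compensated by positive ones.
\end{proof}

\section{The main theorem}\label{sec:main}

We can now state and prove the precise form of Theorem \ref{thmA}.

\begin{theorem}\label{thm:main}
Let $B$ be a singular rational cuspidal plane curve of degree $d$ and maximal multiplicity $m$, in characteristic $p>d^2-3d+3$. Then $d<3m$, except possibly if
\begin{enumerate}[(i)]
\item $d=3m$ and $2\leqslant m\leqslant7$; or
\item $d=3m+1$ and $2\leqslant m\leqslant5$; or
\item $d=8$ and $m=2$.
\end{enumerate}
\end{theorem}

The proof has two steps. First we show that a counterexample has very special singularities. Then we exclude them.

\subsection{Reduction to nine points}

\begin{proposition}\label{prop:N}
Assume \eqref{eq:p}, $d\geqslant3m$ and $A^2\geqslant5$. Then there is a divisor $N\equiv rH-\sum\nu_iE_i$, with $r\geqslant1$ and all $\nu_i\geqslant0$, such that
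\begin{equation}\label{eq:N}
N^2=K\cdot N=0,\qquad (d-3m)r+\sum_i\theta_i\nu_i\leqslant1.
\end{equation}
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec:destab} and set $n=A\cdot M$, $e=D\cdot M$, so that $K\cdot M=n-e$. Intersecting $mA=(mK+D)+(m-1)D$ with $M$ and using \eqref{eq:adj}, we get
\begin{equation}\label{eq:budget}
mn=(d-3m)r+\sum_i\theta_i\mu_i+(m-1)e.
\end{equation}
The first two summands are non-negative by Lemma \ref{lem:r} and Proposition \ref{prop:mu}, and $e\geqslant-1$ by Proposition \ref{prop:DM}. Hence $n\geqslant0$.

Since $A\cdot(L-M)>0$, one has $A^2>2n$. Suppose $M^2\geqslant1$. The Index Theorem gives $n^2\geqslant A^2M^2>2nM^2$, so $n>2M^2\geqslant M^2+1$, against \eqref{eq:AM}. Therefore $M^2\leqslant0$, and \eqref{eq:AM} yields
\begin{equation}\label{eq:range}
0\leqslant n\leqslant1,\qquad n-1\leqslant M^2\leqslant0.
\end{equation}

Assume first $e\geqslant0$, and recall that $M^2$ and $K\cdot M$ have the same parity. If $n=0$, then $e=0$ by \eqref{eq:budget}, so $K\cdot M=0$ and $M^2=0$. If $n=1$, then $M^2=0$, so $e$ is odd, and \eqref{eq:budget} forces $e=1$, i.e.\ $K\cdot M=0$. In both cases $N=M$ satisfies \eqref{eq:N}.

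Assume now $e=-1$. Let $P_s$ be as in Proposition \ref{prop:DM}, so that $M\cdot E_s=A\cdot E_s=1$. Set $N=M+E_s$ and $A'=A+E_s$. Then
\[
(A')^2=A^2+1\geqslant6,\qquad 1\leqslant A'\cdot N=n+1\leqslant2,\qquad N^2=M^2+1.
\]
The Index Theorem excludes $N^2=1$. By \eqref{eq:range}, it follows that $M^2=-1$ and $n=0$. Hence $N^2=0$ and $K\cdot N=n-e-1=0$. Finally $\nu_s=0$, $\nu_i=\mu_i$ for $i\ne s$, and $\theta_s=m-2$. So \eqref{eq:budget} reads $(d-3m)r+\sum\theta_i\nu_i=1$.
\end{proof}

\begin{corollary}\label{cor:nine}
A counterexample to Theorem \ref{thm:main} has $d=3m$ and $m\geqslant8$, and exactly two singular points. One is a cusp with $m_1=\cdots=m_9=m$ and $m_{10}=1$. The other is a cusp with $\delta=1$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:A2} one has $A^2\geqslant5$, so Proposition \ref{prop:N} applies. It gives $\sum\nu_i=3r$ and $\sum\nu_i^2=r^2$, hence $r\geqslant3$. Then \eqref{eq:N} forces $d=3m$, and so $m\geqslant8$.

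By the Cauchy--Schwarz inequality, at least nine of the $\nu_i$ are positive. By \eqref{eq:N}, at least eight of the corresponding points have $\theta_i=0$. Now $\theta_i>0$ for proper points, and also for satellite points since $m\geqslant8$. So there are at least eight free points of multiplicity $m$, and each of them lies over a proper point of multiplicity $m$. On the other hand, \eqref{eq:genus} reads
\[
\sum_i m_i(m_i-1)=9m(m-1)+2.
\]
Hence there are exactly nine points of multiplicity $m$, all over the same cusp, and one further multiple point, which is double. The latter does not lie over that cusp, since otherwise (b) in \S\ref{ssec:cusp} would give $[m/2]$ double points.
\end{proof}

\subsection{The Halphen case}
The following proposition concludes the proof of Theorem \ref{thm:main}, hence of Theorem \ref{thmA}.

\begin{proposition}\label{prop:halphen}
If $p\nmid3m$, there is no rational curve with the degree and the singularities described in Corollary \ref{cor:nine}.
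\end{proposition}

\begin{proof}
Suppose there is one. Let $Y$ be the blow-up of the plane at the nine points of multiplicity $m$, and use the letters $H,E_i,Q_i$ for the corresponding divisors on $Y$. The strict transform $\Gamma\equiv-mK_Y$ of the curve is a cuspidal curve of arithmetic genus $1$, so $\Pic^0(\Gamma)\simeq k$. It is disjoint from the curves $Q_i=E_i-E_{i+1}$, $i=1,\ldots,8$, and it meets $E_9$ at a single point, with multiplicity $m$.

Take $F\in|-K_Y|$. For degree reasons $\Gamma$ is not a component of $F$. Since $\Gamma\cdot F=0$, the two curves are disjoint. So $\Gamma$ and $mF$ are fibres of a morphism $\phi\colon Y\to\PP^1$, whose fibres are connected because $\Gamma$ is integral. The restriction of $\phi$ to $E_9$ has degree $m$ and is totally ramified at its points on $\Gamma$ and on $F$. Hence it is of the form $t\mapsto t^m$, and every other fibre cuts a reduced divisor on $E_9$.

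Let $\Phi$ be the fibre containing the chain $Q_1+\cdots+Q_8$. Since $Y$ has Picard number $10$, one has
\[
\Phi=aR+\sum_{i=1}^8a_iQ_i,
\]
with $R$ irreducible and $a\,(H\cdot R)=3m$, and all other fibres have irreducible support. Their supports are linearly equivalent to integral multiples of $K_Y$, because $K_Y$ is primitive in $\Pic(Y)$.

We claim that $3\nmid H\cdot R$. Set $X=H-E_1-E_2-E_3$. The class $3X+K_Y$ is an integral combination of $Q_1,\ldots,Q_8$, so $3mX$ is trivial on every integral fibre. As $p\nmid3m$, the class $X$ is trivial on $\Gamma$. Over the open subset of $\PP^1$ where the fibres are integral, the kernel of multiplication by $3m$ in the relative Picard scheme is \'etale and separated. So $X$ is trivial on the generic fibre too, i.e.\ it is linearly equivalent to an integral combination of components of fibres. All such components other than $R$ have intersection with $H$ divisible by $3$, whereas $H\cdot X=1$. The claim follows, and therefore $3\mid a$.

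Assume $\Phi\ne mF$. Then $\Phi$ cuts a reduced divisor on $E_9$, so $R\cdot E_9=0$ and $a_8=1$. Thus $m=\Phi\cdot E_9=1$, a contradiction.

Assume $\Phi=mF$. Then $H\cdot R$ divides $3$, so $R$ is the strict transform of a line. As $K_Y\cdot R=0$, one has $R\equiv X$, and the support of $F$ is a tree of smooth rational curves. Hence every line bundle on $F$ of degree zero on all components is killed by a power of $p$. This applies to $\cO_F(F)$, whose $m$-th power $\cO_F(\Gamma)$ is trivial. So $\cO_F(F)$ is trivial. Since $H^1(Y,\cO_Y)=0$, we get $\dim|F|\geqslant1$. Some member of $|F|$ then meets $\Gamma$, hence contains it. This is impossible, because $H\cdot F=3<3m$.
\end{proof}

\section{Examples and applications}\label{sec:appl}

\subsection{Trinomial curves}
We use the classical description of a trinomial curve as the inverse image of a line under an isogeny of tori (cf.\ \cite{Sh} for the analogous Delsarte surfaces).

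\begin{proposition}\label{prop:tri}
Let $a,c,d$ be integers with $1\leqslant a,c<d$, and assume that
\[
q=(d-c)(d-a-1)+a
\]
is a power of $p$. Then the equation
\[
f=x^az^{d-a}+x^{d-1}y+y^{d-c}z^c=0
\]
defines a rational cuspidal curve $B$ of degree $d$ with $m\leqslant\max\{a,c,2\}$.
\end{proposition}

\begin{proof}
Let $\mathbb T\subset\Pl$ be the torus $xyz\ne0$. The three monomials of $f$ define a homomorphism $\psi\colon\mathbb T\to\mathbb T$. The matrix of their exponents has determinant
\[
ac+(d-a)(d-1)(d-c)=dq,
\]
so the differences of the exponents span a sublattice of index $q$ in the lattice \eqref{eq:lattice}. Hence $\psi$ is finite and purely inseparable.

The set $B\cap\mathbb T$ is the inverse image of the line $x+y+z=0$, so it is irreducible. Off $\mathbb T$, the curve $B$ consists of the three coordinate points. Their multiplicities are at most $a$ at $(0:0:1)$, at most $c$ at $(0:1:0)$, and $1$ at $(1:0:0)$. In particular $B$ is reduced and irreducible.

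The normalization of $B$ maps to the line by a purely inseparable, hence bijective, morphism. So $B$ is rational and has one branch at each point of $\mathbb T$. Moreover it has exactly three branches centred off $\mathbb T$, hence one at each coordinate point.

It remains to show that $B$ has no point $P\in\mathbb T$ of multiplicity at least $3$. Set $\vartheta=y\partial_y$. At such a point $g(\vartheta)f$ would vanish for every polynomial $g$ of degree at most $2$. The three monomials are eigenvectors of $\vartheta$, with eigenvalues $0$, $1$ and $d-c$, and one of these differs in $k$ from the other two. So $g(\vartheta)f$ is a single monomial for a suitable $g$, and it does not vanish at $P$.
\end{proof}

\begin{example}\label{ex:hurwitz}
For $a=c=1$ one gets the Hurwitz curve
\[
x^{d-1}y+y^{d-1}z+z^{d-1}x=0,
\]
and $q=d^2-3d+3$. So, whenever $d\geqslant 3$ and $p=d^2-3d+3$ is prime, there is a rational cuspidal curve of degree $d$ with $m=2$ in characteristic $p$. This happens e.g.\ for $d=22$ and $p=421$. Hence the inequality \eqref{eq:p} in Theorem \ref{thmA} must be strict.
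\end{example}

\subsection{Cremona minimal cuspidal curves}
The next lemma is a special case of a criterion of Jung, for which see \cite[\S 2]{CC}. Its proof works in any characteristic.

\begin{lemma}\label{lem:jung}
If an irreducible plane curve has degree $d$ and maximal multiplicity $m\leqslant d/3$, then its image under any Cremona transformation is a curve of degree at least $d$.
\end{lemma}

\begin{proof}
Let the homaloidal net have degree $n$ and base points of multiplicities $\alpha_i$, so that $\sum\alpha_i=3(n-1)$. If the curve has multiplicities $m_i$ at these points, its image has degree
\[
nd-\sum\alpha_im_i\geqslant nd-3m(n-1)\geqslant d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $s$ be the least positive integer with $s^2\geqslant q$, and let $j$ be the least positive integer with $j^2>s^2-q$. Since $s^2-q\leqslant2s-2<2\sqrt q$, one has $j\leqslant\sqrt2\,q^{1/4}+1$. Set
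\[
a=q-(s^2-j^2),\qquad c=2j+a+1,\qquad d=s+j+a+1.
\]
Then $1\leqslant a\leqslant2j-1$, $a<c<d$, and
\[
(d-c)(d-a-1)+a=(s-j)(s+j)+a=q.
\]
Proposition \ref{prop:tri} gives a rational cuspidal curve over $\F_p$ with
\[
\sqrt q\leqslant d\leqslant s+3j\leqslant\sqrt q+5q^{1/4},\qquad m\leqslant c\leqslant4j\leqslant6q^{1/4},
\]
where we used $q^{1/4}\geqslant18$. For the same reason $3m\leqslant18q^{1/4}\leqslant\sqrt q\leqslant d$, and Lemma \ref{lem:jung} applies.
\end{proof}

\subsection{The first counterexample}
Putting Theorems \ref{thmA} and \ref{thmB} together, we obtain:

\begin{corollary}\label{cor:first}
Let $d(p)$ be the least degree $d\geqslant22$ of a rational cuspidal plane curve in characteristic $p$ with $d\geqslant3m$. Then $d(p)$ is finite for every prime $p$, and
\[
\sqrt p<d(p)\leqslant\sqrt p+5p^{1/4}\qquad\text{for all }p\geqslant18^4.
\]
\end{corollary}

\end{document}
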